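# Centrifugal confinement of non-circular current-carrying cosmic string loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carter, Peter and Gangui showed that an exactly circular loop of Witten type superconducting string is held open by a centrifugal barrier, and moves in a potential well with a vorton at the bottom. The assumption of circular symmetry is removed here. The barrier persists for loops of any shape, and its optimal coefficient is obtained in closed form. The well persists, for nonlinear perturbations in three dimensions, up to the first threshold of linear instability and no further. This proves orbital stability, for as long as the current stays within specified limits, over a range that includes supersonic vortons. The range contains every vorton with timelike current if and only if the squared ratio of the Higgs and carrier mass scales is at most 3/2. When that ratio is 17 or more, none of the vortons in the zone that is safe for circular loops is a local minimum of the energy.

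## I. Introduction

A cosmic string carrying a current of the kind introduced by Witten [1] can form stationary rotating loops, known as vortons [2]. If these survive they may come to dominate the universe [3]. It therefore matters whether a loop can avoid collapse, and whether it will stay near a vorton state once it has approached one.

For exactly circular loops, both questions were answered by Carter, Peter and Gangui [4], using the logarithmic string model of Ref. [5]. Electromagnetic corrections were added in Ref. [6]. The radius moves in an effective potential that has a centrifugal barrier and at most one minimum, the vorton. The solutions fall into five zones, and in the central "safe" zone the current can never reach the limits of validity of the model. These authors left open whether their results are representative of non-circular loops.

The present work settles that question for the barrier and for the bottom of the well. We first obtain the best possible lower bound on the mass of a loop of arbitrary shape with given length and quantum numbers. We then construct a conserved quantity that controls the distance of a loop from a circular vorton whenever an explicit index $n_*$ is less than 2. For $n_*>2$ we show that there is no well, even when angular momentum is taken into account.

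Previous studies of non-circular motion, outside the exactly soluble transonic and chiral models, have been mainly perturbative or numerical. Carter and Martin [7,8] reduced linear stability to the reality of the roots of a cubic, and proved it for subsonic vortons. Their criterion was applied to Witten strings in Ref. [9], extended by Natário, Queimada and Vicente [10], and confirmed in field theory [11,12]. Simulations show the formation of shocks and kinks [13,14], and Tufillaro [15] has recently given a weakly nonlinear theory of the kinks. Carter [16] suggested that supersonic vortons may be secularly unstable. The closest precedent for our stability theorem is Healey's treatment of Newtonian loops [17], which establishes stability for stiff (that is, subsonic) materials and finds non-circular branches for soft ones. We know of no earlier nonlinear stability theorem for a non-integrable relativistic string model.

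Our strategy is the energy-momentum method [17,18]. We also borrow Hurwitz's proof of the isoperimetric inequality [19], the indirect sufficiency argument of the calculus of variations [20], and a convexity theorem of Dines [21].

## II. The string model and its current

As in Ref. [4], the background is flat and self interaction is neglected. The model has a Higgs mass scale $m$ and a carrier mass scale $m_*$. We use units with $m_*=1$ and write $\alpha=m^2/m_*^2$. In terms of the squared gradient $w=\kappa_0\varphi_{,a}\varphi^{,a}$ of the carrier phase, the Lagrangian is

$$
{\cal L}=-\alpha-\tfrac12\ln K,\qquad K=1+w. \tag{1}
$$

The conserved current is $c_a=\sqrt{\kappa_0}\,\varphi_{,a}/K$. The surface stress tensor is ${\cal L}\eta^{\mu\nu}+Kc^\mu c^\nu$, where $\eta^{\mu\nu}$ projects on the worldsheet. Its eigenvalues are $-P$ and $-Q$, with

$$
P=\alpha+\tfrac12\ln K,\qquad \Delta\equiv Q-P=K^{-1}-1,\qquad S\equiv P+Q. \tag{2}
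$$

The tension $T$ is the smaller of $P$ and $Q$, and the energy density $U$ is the larger. The current is timelike for $K<1$, null ("chiral") for $K=1$, and spacelike for $K>1$. Transverse waves have squared speed $v^2=T/U$. Longitudinal waves have squared speed $c_L^2$, equal to the smaller of $K/(2-K)$ and its inverse.

We assume $\alpha>(1-\ln2)/2$, which is the case regarded as realistic in Ref. [4]. The *admissible* range, in which both squared speeds are positive, is then

$$
e^{-2\alpha}<K<2. \tag{3}
$$

Throughout this range $P>0$, $Q>0$ and $S\ge2\alpha$.

On a circular loop the current cannot change character [4]. The same is true of any smooth motion. Take future increasing null coordinates on the worldsheet, so that $w=-\omega\varphi_+\varphi_-$ with $\omega>0$ and $\varphi_\pm=\partial_\pm\varphi$. Multiplying the conservation law $\partial_+(\varphi_-/K)+\partial_-(\varphi_+/K)=0$ by $K^2$ gives

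$$
2\partial_-\varphi_++\varphi_-^2\,\partial_+(\omega\varphi_+)+\varphi_+^2\,\partial_-(\omega\varphi_-)=0. \tag{4}
$$

For a given solution this can be read as a homogeneous linear equation for $\varphi_+$ along the causal direction $2\partial_-+\omega\varphi_-^2\partial_+$. Any zero of $\varphi_+$ can therefore be traced back to the initial time, and likewise for $\varphi_-$. Hence *a current that is initially timelike everywhere, or spacelike everywhere, remains so while the motion is smooth.*

## III. Conservation laws for a loop of arbitrary shape

At a given instant the loop is a closed curve $\mathbf x$, with length element $d\ell$ and unit tangent $\mathbf t$. Complete $e_1=(0,\mathbf t)$ to an orthonormal worldsheet frame $e_0,e_1$, and write the current as $\gamma e_0+(\beta/K)e_1$. Then $K$ is the positive root of

$$
\gamma^2K^2+K-1-\beta^2=0. \tag{5}
$$

Along a ray from the origin of the $(\beta,\gamma)$ plane, this root moves monotonically from 1 towards $|\beta/\gamma|$.

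Contracting the stress tensor with $e_0$ gives the four-momentum per unit length as $\epsilon\,e_0+\beta\gamma\,e_1$, where

$$
\epsilon=P+K\gamma^2=Q+\frac{\beta^2}{K}=\frac12\Big[S(K)+\frac{\beta^2}{K}+K\gamma^2\Big]. \tag{6}
$$

The derivative of the last expression with respect to $K$ is the left side of (5) divided by $2K^2$. Thus $\epsilon(\beta,\gamma)$ is the *minimum* of that expression over $K>0$.

The energy and momentum per unit length are

$$
h=\sqrt{\epsilon^2+p_\perp^2},\qquad \mathbf p=\beta\gamma\,\mathbf t+\mathbf p_\perp, \tag{7}
$$

where $\mathbf p_\perp$ is any vector orthogonal to $\mathbf t$. By (6), $|\mathbf p|<h$. We work in the frame with $\oint\mathbf p\,d\ell=0$, where the constants of the motion are

$$
M=\oint h\,d\ell,\quad \mathbf J=\oint\mathbf x\times\mathbf p\,d\ell,\quad B=\oint\beta\,d\ell,\quad C=\oint\gamma\,d\ell. \tag{8}
$$

As in Ref. [4], $B=2\pi\sqrt{\kappa_0}\,N$ and $C=Z/\sqrt{\kappa_0}$ measure the winding and particle numbers, and $b=B/C$. Without circular symmetry, $J=|\mathbf J|$ is no longer determined by $B$ and $C$.

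In what follows a *loop* means any piecewise smooth set of data $\mathbf x,\mathbf p_\perp,\beta,\gamma$ that satisfies (3). Kinks and shocks are thus allowed.

## IV. The centrifugal barrier

The potential for a circular loop of length $\ell$ is $\Upsilon=\ell\,\epsilon(B/\ell,C/\ell)$. Let $\hat\epsilon(\beta,\gamma)$ be the infimum of $\sum\theta_i\epsilon(\beta_i,\gamma_i)$ over all ways of writing $(\beta,\gamma)$ as a finite convex combination of admissible states with weights $\theta_i$. Since $h\ge\epsilon\ge\hat\epsilon$, Jensen's inequality gives

$$
M\ge\ell\,\hat\epsilon(B/\ell,C/\ell). \tag{9}
$$

This is the exact replacement for $\Upsilon$. Indeed, any such combination is realised by a circle with $\mathbf p_\perp=0$ on which the $i$th state occupies two opposite arcs of total length $\theta_i\ell$. The jumps can be smoothed at arbitrarily small cost by passing through $\beta=\gamma=0$ along rays.

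Because $\epsilon\ge\alpha$, the length can never exceed $M/\alpha$. To bound it from below, consider the loops on which $K_-\le K\le K_+$, where $e^{-2\alpha}\le K_-\le1\le K_+\le2$. The extreme values give all loops, while $K_+=1$ or $K_-=1$ covers the timelike or spacelike ones. Introduce the norm

$$
\|B,C\|=\max\left\{\frac{|B|}{\sqrt{K_+}},\ \frac{|B|+\sqrt{K_-K_+}\,|C|}{\sqrt{K_-}+\sqrt{K_+}},\ \sqrt{K_-}\,|C|\right\}. \tag{10}
$$

Its unit ball is the convex hull of the points $(\pm K^{1/2},\pm K^{-1/2})$ with $K=K_-$ or $K_+$. The ball also contains these points for intermediate $K$, since $(\sqrt K-\sqrt{K_-})(\sqrt K-\sqrt{K_+})\le0$.

By (6), $|\beta|<\sqrt{hK}$ and $|\gamma|<\sqrt{h/K}$, so $\|\beta,\gamma\|<\sqrt h$. The triangle and Schwarz inequalities then give $\|B,C\|<\oint\sqrt h\,d\ell\le\sqrt{M\ell}$. Thus *every such loop satisfies*

$$
M\ell>\|B,C\|^2. \tag{11}
$$

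*The coefficient is optimal for all $B$ and $C$.* To see this, write $(B,C)/\|B,C\|$ as a convex combination of vertices of the unit ball. In the construction following (9), use these vertices multiplied by $\|B,C\|/\ell$ as the states. They have $|\beta/\gamma|=K_\pm$, so by the remark after (5) they lie in the allowed range. Using $K_\pm$ as a trial value in (6) gives $\epsilon\le\frac12S(K_\pm)+\|B,C\|^2/\ell^2$. Hence $M\ell\to\|B,C\|^2$ as $\ell\to0$.

For the full range (3), the three entries of (10) dominate respectively in Zones I–II, Zone III and Zones IV–V of Ref. [4]. In Zone III, which is the safe zone $e^{-2\alpha}<|b|<2$, the optimal coefficient for circular loops is $|BC|$. The general barrier is strictly lower. For large $\alpha$ it is lower by a factor close to $1/2$ at $|b|=1$, and close to $2\sqrt2\,e^{-\alpha}$ at $|b|=\sqrt2\,e^{-\alpha}$.

A loop with $J\ne0$ cannot evade the barrier by crumpling to a point, since $|\mathbf p|<h$ implies that any ball containing it has radius greater than $J/M$.

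## V. Stationary states and the excess energy

A smooth stationary loop may have any shape, but its state is uniform and the stress $\beta^2/K-P$ along it vanishes [7]. From here on $P,Q,S,\Delta,U,v,c_L$ without arguments refer to this vorton state, $K=K_{\rm v}$, and we put $\lambda=\sqrt{PQ}$. With signs chosen so that $B,C>0$,

$$
\beta_{\rm v}=\sqrt{K_{\rm v}P},\quad \gamma_{\rm v}=\sqrt{Q/K_{\rm v}},\quad h=S,\quad \mathbf p=\lambda\mathbf t,\quad b^2=K_{\rm v}^2P/Q. \tag{12}
$$

The last equation has at most one admissible solution [4]. All smooth stationary loops with given $B$ and $C$ therefore have the same mass $M_{\rm v}=S\ell$. The circular one has $J_{\rm v}=\lambda\ell^2/2\pi$.

Choose a number $s$ with $0<s<2\lambda/S$, so that $s<1$, and define

$$
a_1=\sqrt P-s\sqrt Q,\qquad a_2=\sqrt Q-s\sqrt P,\qquad u=\frac{a_1^2}{1-s^2}. \tag{13}
$$

The conserved quantity that we shall use is

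$$
{\cal F}=M-\frac{a_1B}{\sqrt{K_{\rm v}}}-a_2\sqrt{K_{\rm v}}\,C-s\sqrt{8\pi\lambda J}. \tag{14}
$$

It vanishes on the circular vorton. Its local counterpart is the excess density

$$
W=h-\frac{a_1\beta}{\sqrt{K_{\rm v}}}-a_2\sqrt{K_{\rm v}}\,\gamma-s\,|\mathbf p+\lambda\mathbf t|. \tag{15}
$$

We first find when $W$ is positive. Let $\phi$ be the angle between $\mathbf p+\lambda\mathbf t$ and $\mathbf t$, and put $\nu=(1-s^2\sin^2\phi)^{1/2}$. Then $|\mathbf p+\lambda\mathbf t|=(\beta\gamma+\lambda)\cos\phi+p_\perp\sin\phi$, while the Schwarz inequality gives $h\ge\nu\epsilon+sp_\perp\sin\phi$. With $X=\beta/\sqrt K$, $Y=\gamma\sqrt K$ and $\zeta=K/K_{\rm v}$, it follows that

$$
W\ge\frac\nu2\big[S(K)+X^2+Y^2\big]-s(XY+\lambda)\cos\phi-a_1\sqrt\zeta\,X-\frac{a_2Y}{\sqrt\zeta}.
$$

Minimise the right side over $X$ and $Y$ at fixed $\zeta$ and $\phi$, using $\nu^2-s^2\cos^2\phi=1-s^2$. The result is

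$$
W\ge\frac{\nu\,\Phi(\zeta)-\Phi(1)\cos\phi}{2(1-s^2)},\qquad
\Phi(\zeta)=(1-s^2)S(K)-a_1^2\zeta-\frac{a_2^2}{\zeta}, \tag{16}
$$

where we have used

$$
\Phi(1)=2s\big[(1-s^2)\lambda+a_1a_2\big]=2s(2\lambda-sS)>0.
$$

Now $S(K)-S=\ln\zeta+(1+\Delta)(\zeta^{-1}-1)$ and $a_2^2-a_1^2=(1-s^2)\Delta$. Hence

$$
\Phi(\zeta)-\Phi(1)=(1-s^2)\frac{(\zeta-1)^2}{\zeta}\,\big[g(\zeta)-u\big], \tag{17}
$$

with

$$
g(\zeta)=\frac{\zeta\ln\zeta+1-\zeta}{(\zeta-1)^2}=\int_0^1\frac{(1-t)\,dt}{1+t(\zeta-1)}\ \ge\ \frac{3}{2(\zeta+2)}. \tag{18}
$$

The last step is Jensen's inequality. The function $g$ is decreasing, and $g(1)=1/2$.

Suppose that a ceiling $K_+\ge K_{\rm v}$, which need no longer be as large as 1, satisfies

$$
u<g(K_+/K_{\rm v}). \tag{19}
$$

Since $\nu>\cos\phi$ unless $\phi=0$, Eqs. (16) and (17) show that *$W$ is positive in every state with $K\le K_+$ other than the vorton state (12), where it vanishes.*

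We also need the expansion of $W$ about that state. For $\mathbf p_\perp=0$, completing the square gives exactly

$$
W=\tfrac12(\xi^2+\eta^2)-s\xi\eta+\frac{(\zeta-1)^2}{2\zeta}\big[g(\zeta)-u\big], \tag{20}
$$

where

$$
\xi=X-\frac{a_1\zeta^{1/2}+sa_2\zeta^{-1/2}}{1-s^2},\qquad
\eta=Y-\frac{sa_1\zeta^{1/2}+a_2\zeta^{-1/2}}{1-s^2}.
$$

The quadratic part of (20) is positive definite for $u<1/2$. To first order,

$$
\beta\gamma-\lambda=\sqrt Q\,\xi+\sqrt P\,\eta-\frac{s\Delta}{1-s^2}(\zeta-1). \tag{21}
$$

By the Schwarz inequality, the minimum of the quadratic part at fixed $\beta\gamma$ is $(\beta\gamma-\lambda)^2/2\Gamma$, with

$$
\Gamma=\frac{S+2s\lambda}{1-s^2}+\frac{2s^2\Delta^2}{(1-s^2)^2(1-2u)}. \tag{22}
$$

Nothing is lost here by treating $\xi,\eta,\zeta$ as independent, because the true $K$ minimises (6). For the same reason, the quadratic part takes negative values on actual variations of $\beta$ and $\gamma$ when $u>1/2$.

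Transverse momentum adds the term $\frac12p_\perp^2(1/S-s/2\lambda)$. Up to cubic terms we therefore have

$$
W\ge\frac{s}{4\lambda}\big[k_\parallel(\beta\gamma-\lambda)^2+k_\perp p_\perp^2\big],\qquad
k_\parallel=\frac{2\lambda}{s\Gamma},\quad k_\perp=\frac{2\lambda}{sS}-1, \tag{23}
$$

and both coefficients are positive.

## VI. The confinement effect near a vorton

Assume (19), and consider loops with $K\le K_+$. Since ${\cal F}/M$ is scale invariant, we may rescale the loop so that $M=2\pi S$, the mass of a vorton of unit radius. Choose a parameter $\sigma$ of period $2\pi$ in which the energy is uniform. Then $d\ell=l\,d\sigma$ with $l=S/h$. A prime will denote $d/d\sigma$.

Describe the local state by $\Xi=l\,(\mathbf t,\mathbf p,\beta,\gamma)$. A vorton with unit tangent $\mathbf e$ has $\Xi_{\rm v}(\mathbf e)=(\mathbf e,\lambda\mathbf e,\beta_{\rm v},\gamma_{\rm v})$. We define the distance $D$ from the circular vorton by

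$$
D^2=\min\oint\big|\Xi-\Xi_{\rm v}(\mathbf e(\sigma))\big|^2d\sigma, \tag{24}
$$

where $\mathbf e(\sigma)$ ranges over the unit tangent fields of circles parametrised by angle.

Let $\rho$ be the pointwise distance of $\Xi$ from the set of all vorton states $\Xi_{\rm v}(\mathbf e)$, $|\mathbf e|=1$. Put $E^2=\oint\rho^2d\sigma$, so that $E\le D$. Define two auxiliary curves by

$$
\mathbf y'=\tfrac12l\,(\mathbf p/\lambda+\mathbf t),\qquad \mathbf z'=\mathbf q=l\,(\mathbf p/\lambda-\mathbf t).
$$

Both are closed, because the total momentum vanishes. The quantities $\mathbf q$, $|\mathbf y'|-1$ and $\Xi-\Xi_{\rm v}(\mathbf y')$ are Lipschitz functions of $\Xi$ that vanish on vorton states. Each is therefore $O(\rho)$.

The preceding section gives two pointwise estimates,

$$
lW\ge\kappa_1\rho^2,\qquad
lW\ge\frac{s\lambda}4\big(k_\parallel q_\parallel^2+k_\perp q_\perp^2\big)-O(\rho^3), \tag{25}
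$$

with $\kappa_1>0$ and components taken relative to $\mathbf t$. The second is (23). The first holds for small $\rho$ because the quadratic part of $W$ is definite. It holds for large $h$ because $\Xi$ is bounded and $W/h\ge1-s-O(h^{-1/2})$. The remaining states lie in a compact set on which $W$ is continuous and positive.

Take the polar axis along $\mathbf J$, and let $A[\cdot]$ be the signed area of a curve projected on the equatorial plane. Substitute $\mathbf x=\mathbf y-\mathbf z/2$ and $l\mathbf p=\lambda(\mathbf y'+\mathbf z'/2)$ in (8). The cross terms cancel on integration by parts, leaving

$$
J=2\lambda A[\mathbf y]-\tfrac12\lambda A[\mathbf z]. \tag{26}
$$

If $L$ is the length of $\mathbf y$, then ${\cal F}=\oint W d\ell+2s\lambda L-s\sqrt{8\pi\lambda J}$. Using $\sqrt{8\pi\lambda J}\le\lambda L+2\pi J/L$, we obtain

$$
{\cal F}\ge{\cal G}+\frac{s\lambda}{L}\,{\cal I},\qquad
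{\cal G}=\oint Wd\ell+\frac{\pi s\lambda}{L}A[\mathbf z],\qquad
{\cal I}=L^2-4\pi A[\mathbf y]. \tag{27}
$$

The isoperimetric inequality gives ${\cal I}\ge0$. This is the term that distinguishes the circle from the other stationary shapes.

It remains to control ${\cal G}$. Near the circular vorton, (25) leads us to compare it with $s\lambda{\cal Q}/4$, where

$$
{\cal Q}[\mathbf q]=\oint\big(k_\parallel q_\parallel^2+k_\perp q_\perp^2\big)d\sigma+2A[\mathbf z] \tag{28}
$$

and components now refer to the tangent $\mathbf e$ of the equatorial circle. The polar component of $\mathbf q$ contributes positively. Write the equatorial part as the complex function $ie^{i\sigma}\sum f_ne^{in\sigma}$. Closure requires $f_{-1}=0$, and $A[\mathbf z]=\pi\sum|f_n|^2/(n+1)$. Thus $f_0$ and $f_1$ also contribute positively. Each pair $\pm n$ with $n\ge2$ contributes $2\pi$ times

$$
\frac{k_\parallel}2|f_n+\bar f_{-n}|^2+\frac{k_\perp}2|f_n-\bar f_{-n}|^2+\frac{|f_n|^2}{n+1}-\frac{|f_{-n}|^2}{n-1}. \tag{29}
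$$

This form has a positive diagonal entry, and its determinant is $k_\parallel k_\perp-(k_\parallel+k_\perp+1)/(n^2-1)$. It is therefore positive definite exactly when $(1+1/k_\parallel)(1+1/k_\perp)<n^2$. So ${\cal Q}$ is positive definite if and only if

$$
\hat n(s)^2\equiv\frac{2\lambda+s\Gamma}{2\lambda-sS}<4. \tag{30}
$$

Assume (30). We claim that ${\cal G}\ge\kappa_2E^2$, for some $\kappa_2>0$, whenever $D$ is small enough. A Taylor expansion does not suffice, because small $D$ permits large deviations on short arcs.

If the claim were false, there would be a sequence of loops with $D\to0$, $E>0$ and $\limsup{\cal G}/E^2\le0$. After rotations we may suppose that $\Xi\to\Xi_{\rm v}(\mathbf e)$ in $L^2$, where $\mathbf e$ belongs to a fixed circle. This circle is equatorial, because $\mathbf J$ is continuous in $L^2$. It follows that $L\to2\pi$ and that $\mathbf t\to\mathbf e$ in measure.

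The functions $\mathbf q/E$ are bounded in $L^2$, so a subsequence has a weak limit $\mathbf q_0=\mathbf z_0'$. Their primitives converge uniformly, which gives $A[\mathbf z]/E^2\to A[\mathbf z_0]$. There are two cases.

If $\mathbf q_0=0$, the first estimate in (25) gives $\liminf{\cal G}/E^2\ge\kappa_1$, a contradiction.

If $\mathbf q_0\ne0$, discard from $\oint Wd\ell$ the set where $\rho>\sqrt E$. This set has measure at most $E$, and $W\ge0$ on it. On the rest, the error in the second estimate in (25) integrates to $O(E^{5/2})$. Restricted to the rest, the parallel and transverse parts of $\mathbf q/E$ still converge weakly to those of $\mathbf q_0$. Weak lower semicontinuity of the norm then gives $\liminf{\cal G}/E^2\ge s\lambda{\cal Q}[\mathbf q_0]/4>0$. This is again a contradiction, and the claim is proved.

Finally we recover $D$ from $E$ and ${\cal I}$. Expand the equatorial part of $\mathbf y'$ as $\sum_{j\ne0}Y_je^{ij\sigma}$. Write the $j=1$ term as $R\,\mathbf e(\sigma)$, with $R\ge0$ and a suitable choice of phase for $\mathbf e$. Then

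$$
\frac{\cal I}{2\pi}+\oint\Big(|\mathbf y'|-\frac L{2\pi}\Big)^2d\sigma
=2\pi\sum_{j\neq0}\Big(1-\frac1j\Big)|Y_j|^2+\oint y_3'^{\,2}d\sigma
\ \ge\ \frac12\oint|\mathbf y'-R\mathbf e|^2d\sigma.
$$

The left side is $O({\cal I}+E^2)$. Since $|\mathbf y'|-1=O(\rho)$, the same bound holds for $(R-1)^2$. Since $\Xi-\Xi_{\rm v}(\mathbf y')=O(\rho)$, it also holds for $D^2$. Together with (27) and the claim, this gives our main result.

*If $s$ and $K_+$ satisfy (19) and (30), there are constants $\kappa,\delta>0$ such that every loop with $K\le K_+$ and $D<\delta$ obeys*

$$
{\cal F}\ge\kappa MD^2. \tag{31}
$$

The ratio ${\cal F}/M$ is conserved and tends to zero with $D$. A loop that starts close enough to the vorton therefore has ${\cal F}/M<\kappa\delta^2$, and by continuity it can never reach $D=\delta$. Thus *$D^2\le{\cal F}/\kappa M$ for as long as the motion continues with $e^{-2\alpha}<K\le K_+$.* This is what we shall mean by stability.

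In particular the loop stays uniformly within a relative distance $O(D)$ of a circle. The fraction of its energy located where $K$ differs from $K_{\rm v}$ by more than a fixed amount stays $O(D^2)$.

Since (31) refers to a single instant, it remains valid after kinks or shocks have formed. If these, or radiation, alter the constants (8), the bound on $D$ holds with the current value of ${\cal F}/M$. All that is needed is that this value stays below $\kappa\delta^2$ and that $D$ varies continuously.

The result carries over to any other elastic equation of state with $0<v,c_L<1$, provided the condition on $K$ is replaced by the requirement that $\rho$ stay below a small fixed bound. Indeed, (7) holds for any elastic string, and (25) then involves only the expansion of $\epsilon$ to second order. Up to exchanging $\beta$ and $\gamma$ or rescaling them at fixed product, this expansion depends only on $U$, $T$ and $c_L$. Any such values are reproduced by a timelike state of (1) with suitable $K$, $m_*$ and $m$.

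## VII. The limit of confinement

Define the index

$$
n_*=\inf\big\{\hat n(s):\ 0<s<2\lambda/S,\ \ u<\tfrac12\big\}. \tag{32}
$$

Since $g(1)=1/2$, the inequality (31) holds with some $K_+>K_{\rm v}$ whenever $n_*<2$. If $P\le1/2$, letting $s\to0$ gives $n_*=1$. We now show, in two ways, that the criterion $n_*<2$ cannot be improved.

The first concerns linear stability. For a non-chiral vorton, $1+\Delta=|\Delta|(1+c_L^2)/(1-c_L^2)$. Substitution in (13) and (22) gives

$$
(1-s^2)(1-2u)=\frac{2U\,\Theta}{1-c_L^2},\qquad \Theta\equiv c_L^2(1-sv)^2-(v-s)^2, \tag{33}
$$

$$
\Gamma=\frac U\Theta\Big[(1+v^2)(c_L^2-v^2)+2sv(1-v^2c_L^2)\Big]. \tag{34}
$$

Setting $s=0$ in (33) shows that the vorton is subsonic, $v<c_L$, exactly when $P<1/2$.

Carter and Martin [7,8] showed that, apart from static deformations, the equatorial modes $e^{in(\sigma-st)}$ of a vorton of unit radius are given by the roots of

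$$
n^2\big[2v-(1+v^2)s\big]\Theta=s\big[v^2(3-v^2)+c_L^2(1-3v^2)\big]-2v(v^2-c_L^2). \tag{35}
$$

This is Eq. (4.1) of Ref. [11] with $\nu_n=ns/v$. By (34), it is just the equation $\hat n(s)^2=n^2$.

For a supersonic vorton the range of $s$ in (32) is the interval between $(v-c_L)/(1-vc_L)$ and $(v+c_L)/(1+vc_L)$. The function $\hat n$ diverges at both ends, so $n_*$ is attained and varies continuously with the state. When $n_*=2$, the $n=2$ cubic has a double root in this interval. When $n_*$ is slightly larger, the two nearby roots cannot be real, so there is an exponentially growing mode. Moreover, by (22) and (33), $n_*$ increases strictly as $c_L$ decreases at fixed $v$. Thus *nonlinear stability extends exactly up to the first threshold of linear instability.*

The second way concerns the energy, and applies however far the vorton is beyond that threshold. Consider the planar loops

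$$
\mathbf x'=R(\mathbf e-\mathbf q/2),\quad l\mathbf p=R\lambda(\mathbf e+\mathbf q/2),\quad
l(\beta,\gamma)=R\sqrt{1-q^2/4}\,\big(\beta_{\rm v}e^{\psi+\psi_0},\gamma_{\rm v}e^{-\psi-\psi_0}\big), \tag{36}
$$

where now $l=|\mathbf x'|$. These data satisfy (7). Let $q_\parallel,q_\perp,\psi$ be small trigonometric polynomials containing only the harmonics $n=2,4,\dots$, so that the loop closes and has zero momentum. Choose the constants $R-1$ and $\psi_0$, which are of second order, to keep $B$ and $C$ exactly fixed.

The changes in $M$ and $J$ then begin with quadratic forms $M_2$ and $J_2$. Since $\mathbf y$ is a circle of radius $R$, Eqs. (15) and (26) give

$$
M_2-sJ_2=\oint W_2\,d\sigma+\tfrac12s\lambda A[\mathbf z] \tag{37}
$$

for every real $s$, where $W_2$ is the quadratic part of $W$.

At $s=0$ we have $u=P$, so $M_2$ takes negative values if $P>1/2$. Hence *arbitrarily near any vorton with $P>1/2$ there are smooth loops with the same $B$ and $C$ and with $M<M_{\rm v}$.* Such loops cannot settle into a smooth stationary state by losing energy alone. This gives an energetic basis for the suggestion of Ref. [16].

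Now suppose that no perturbation (36) has both $M_2<0$ and $J_2>0$. The joint range of two real quadratic forms is a convex cone [21], so a line separates it from that quadrant. The perturbation $q_\perp=\cos2\sigma$, $q_\parallel=\psi=0$ gives

$$
M_2-sJ_2=\frac{\pi\lambda}{4}\Big(\frac{2\lambda}{S}-\frac{4s}{3}\Big), \tag{38}
$$

so $J_2$ takes positive values. The separating inequality must therefore have the form $M_2-sJ_2\ge0$ for some $s\ge0$, and (38) requires $s\le3\lambda/2S$.

For high harmonics $A[\mathbf z]$ is negligible, so $W_2\ge0$ and hence $u\le1/2$. If $s=0$, this means $P\le1/2$ and $n_*=1$. If $s>0$, minimising over $\psi$ shows that (29) is non-negative for $n=2$. This excludes the case $u=1/2$, $\Delta\ne0$, in which $k_\parallel=0$. In all other cases it gives $\hat n(s)\le2$, and so $n_*\le2$ (by continuity, if $u=1/2$ and $\Delta=0$).

We conclude that *if $n_*>2$, there are smooth loops arbitrarily near the vorton with the same $B$ and $C$, smaller mass, and larger angular momentum.* This is precisely what (31) forbids when $n_*<2$.

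## VIII. Classification of vortons

Apart from the borderline $n_*=2$, vortons fall into three ranges. In locating them we use the bound

$$
\hat n(s)^2\ge\frac{2\lambda+sS}{(1-s^2)(2\lambda-sS)}\ge\frac1{(1-s)^2}, \tag{39}
$$

which follows by dropping the last term of (22) and using $S\ge2\lambda$.

For the chiral vorton, (39) is an equality and $u=\alpha(1-s)/(1+s)$. Therefore

$$
n_*=\max\{1,\ \alpha+\tfrac12\}. \tag{40}
$$

Taking $s$ just below $1/2$ makes $u$ arbitrarily close to $\alpha/3$. So (19) holds even with $K_+=2$ if $\alpha<3(2\ln2-1)\simeq1.16$. The choices of $s$ made below are for the non-chiral case, $\Delta\neq0$.

**The subsonic range.** This is the range $P<1/2$, or equivalently $K_{\rm v}<e^{1-2\alpha}$. Take $s=\lambda/S$. Then

$$
u=\frac{P^3}{P^2+PQ+Q^2},
$$

and (30) becomes $\Gamma<2S$, which reduces to $2P<1$. Moreover $4P^3(2-P)\le3P^2$ and $4P^3Q\le PQ$. Adding these and using (18) gives

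$$
u<\frac{3}{4(2+\Delta)}\le g(2/K_{\rm v}).
$$

Thus $K_+=2$ is allowed. *Every subsonic vorton is stable for as long as the string description is valid.*

**The confined supersonic range.** This is the range $P\ge1/2$, $n_*<2$. Lighter loops exist nearby when $P>1/2$, but conservation of angular momentum makes them inaccessible.

For a timelike current, take $s=v/2$. Then

$$
u=\frac{P}{4-v^2},\qquad
6\lambda-s(\Gamma+4S)=\frac{2\lambda(1-v^2)(7-v^2-4P)}{4-v^2-2P}. \tag{41}
$$

Condition (30) says that the second expression is positive. Both this and $u<1/2$ hold if

$$
4P<7-v^2. \tag{42}
$$

Since $2P=2\alpha-\ln(1+\Delta)$ with $\Delta>0$, this covers every timelike vorton when $\alpha\le3/2$.

We next check that $K_+=1$ is then allowed. By (18) it suffices that $2P(3+\Delta)<3(4-v^2)=9+3\Delta/Q$. As $Q\le\frac32+\Delta$, this follows from

$$
(3+\Delta)\ln(1+\Delta)>\frac{3\Delta(1+2\Delta)}{3+2\Delta}. \tag{43}
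$$

To prove (43), use $\ln(1+\Delta)\ge3\Delta(2+\Delta)/(6+6\Delta+\Delta^2)$. The difference of the two sides of this bound vanishes at $\Delta=0$ and has derivative $\Delta^4/[(1+\Delta)(6+6\Delta+\Delta^2)^2]$. What remains is the identity

$$
(3+\Delta)(2+\Delta)(3+2\Delta)-(1+2\Delta)(6+6\Delta+\Delta^2)=12+9\Delta>0.
$$

By Section II, smooth motion preserves the condition $K<1$. Hence *for $\alpha\le3/2$ every timelike vorton is stable against perturbations with timelike initial current, for as long as the motion is smooth and the tension positive.*

For $\alpha\le1$ the restrictions to timelike and smooth perturbations can be dropped. The bound $(2+\Delta)\ln(1+\Delta)\ge2\Delta$ gives $P\le2/(2+\Delta)$. Then $u\le P/3<3/[4(2+\Delta)]$, so that $K_+=2$ is allowed.

The value $3/2$ is optimal. For $\alpha>3/2$, Eq. (42) still gives $n_*<2$ just above the sonic point $P=1/2$. But as $K_{\rm v}\to1$, the smallest allowed $s$ tends to $(2\alpha-1)/(2\alpha+1)$, so (39) gives $n_*>2$. The index therefore crosses 2 in between, and by Section VII some timelike vortons are linearly unstable.

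The corresponding mass ratio $m_*^2/m^2=2/3$ agrees with the numerical estimate $0.65$ of Martin and Peter [13] for the disappearance of unstable timelike modes. It also agrees with the known position of the $n=2$ instability line near the chiral limit [8,22].

**The unconfined range.** This is the range $n_*>2$. For a spacelike current, $u\ge P(1-s)/(1+s)$, so (39) gives $n_*\ge P+1/2$. All spacelike and chiral vortons are therefore unconfined when $\alpha>3/2$.

A timelike vorton is unconfined if $P\ge5$. To see this, put $r=s/v$. The condition $u<1/2$ forces $r>2/3$, and (22) then gives

$$
\frac{s(\Gamma+4S)}{\lambda}\ge5r(1+v^2)+2r^2v^2+2Pr^3(1-v^2)^2>\frac{170-46v^2+80v^4}{27}>6.
$$

So $\hat n>2$ throughout the allowed interval, and in particular at its minimum.

Suppose finally that $\alpha\ge17$. A vorton with $P<5$ has $K_{\rm v}<e^{10-2\alpha}$ and $Q>1/(2K_{\rm v})$. By (12) it has $b^2<10\,e^{30-6\alpha}<e^{-4\alpha}$, which places it outside Zone III. Thus *for $\alpha\ge17$ the whole safe zone of Ref. [4] lies in the unconfined range.*

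## IX. Conclusions

Circular loops are representative as far as the existence of the centrifugal barrier is concerned, although in the safe zone they overestimate its height. The exact barrier is (9), and its optimal coefficient is given by (11).

They are representative of the potential well when $n_*<2$, and not when $n_*>2$. In the first case the vorton is nonlinearly stable without any assumption of symmetry. In the second the well is an effect of the imposed symmetry. The second case covers the entire safe zone once $m$ exceeds about $4.2\,m_*$, so estimates of vorton abundance for light carriers cannot rely on these states being energy minima.

Several questions are not settled here. We have not proved that smooth solutions exist for all time, and Refs. [13–15] indicate that generally they do not. The estimate (31) limits the amount of string that can approach the ends of the range (3), but it does not prevent a short arc from reaching them. The constants $\kappa$ and $\delta$ come from a compactness argument, so the theorem does not cover oscillations of large amplitude. Finally, an unconfined vorton may still be linearly stable, and its lifetime will then depend on dissipation rates that we have not calculated.
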